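\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.2cm,vmargin=3.2cm]{geometry}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\tpc}{tpc}
\DeclareMathOperator{\tdpc}{tdpc}
\DeclareMathOperator{\tpp}{tpp}
\DeclareMathOperator{\st}{st}
\newcommand{\cD}{\mathcal D}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\TPC}{\textsc{TPC}}
\newcommand{\TDPC}{\textsc{TD-PC}}

\title{A Dilworth theorem for all temporal DAGs:\\ tight bounds, approximability and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

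\begin{document}
\maketitle

\begin{abstract}
By Dilworth's theorem, a directed acyclic graph (DAG) with no $\alpha+1$ pairwise unreachable vertices can be covered by $\alpha$ paths. Chakraborty, Dailly, Foucaud and Klasing asked when this survives in temporal DAGs, whose arcs are available only at given time-steps. They showed that it does on oriented trees, and that in general the number of temporal paths needed is not bounded by any function of the size $\alpha$ of a largest temporal antichain.

We show that there is a single obstruction to such a bound. A \emph{diamond} is a pair of internally disjoint directed paths with the same ends. Let $\beta$ be the largest number of diamonds that occur one after the other in the underlying DAG. We prove that every temporal DAG can be partitioned into $(\beta+1)\,\alpha\,(\lfloor\log_2\alpha\rfloor+1)$ or fewer temporal paths, and that this is tight up to a constant factor for all $\beta$ and $\alpha$. For planar DAGs, and more generally when a fixed minor is excluded, $O((\beta+1)\alpha)$ paths suffice. Conversely, every DAG has a subdigraph and a labelling with $\alpha\le2$ that needs $\beta/2$ paths. Hence a subgraph-closed class satisfies an approximate temporal Dilworth theorem if and only if $\beta$ is bounded on it.

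The same parameter governs approximability. When a fixed minor is excluded, we approximate \textsc{Temporal Path Cover} within $O(\log(\beta+2))$ and \textsc{Temporally Disjoint Path Cover} within $O(\beta+1)$. The ratios $c\log\beta$ and $\beta^{1-\varepsilon}$, respectively, are NP-hard to achieve even on chains of triangles. This gives a dichotomy for all minor-closed classes.
\end{abstract}

\section{Introduction}

One of the basic min-max relations of combinatorics is Dilworth's theorem on chains and antichains, which Fulkerson~\cite{Ful} made algorithmic. For digraphs it reads as follows.

\begin{theorem}[Dilworth~\cite{Dil}]
The vertices of a DAG can be covered by $a$ directed paths if and only if there are no $a+1$ pairwise unreachable vertices.
\end{theorem}

In a \emph{temporal DAG}, each arc of a DAG carries a set of time-steps, and a \emph{temporal path} must use its arcs at increasing time-steps. A \emph{temporal antichain} is a set of vertices no two of which lie on a common temporal path. Temporal reachability is not transitive, so Dilworth's theorem does not apply to it.

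Chakraborty, Dailly, Foucaud and Klasing~\cite{CDFK} asked when Dilworth's theorem is nevertheless ``dynamic''. They proved that it holds on temporal oriented trees, and that on rooted trees and oriented lines the paths can be chosen disjoint. They also labelled the transitive tournament on $n$ vertices so that every temporal antichain has one vertex while $\lceil n/2\rceil$ paths are needed.

\medskip\noindent\textbf{Main objectives.} These results concern trees at one end and tournaments at the other. We want to understand everything in between, and we pursue two goals.
\begin{enumerate}
\item[(a)] Find the classes of DAGs on which small temporal antichains force small temporal path covers, together with the best possible bound.
\item[(b)] Determine how well a minimum temporal path cover can be approximated on these classes.
\end{enumerate}

\noindent\textbf{Practical motivations.} In the applications proposed in~\cite{CDFK}, a team of agents has to visit every location of a changing network. A temporal antichain is an easily checked proof that many agents are needed. Goal (a) asks for the networks in which this proof is nearly conclusive, whatever the timetable.

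\medskip\noindent\textbf{Our results.} We consider the optimization versions of the two problems of~\cite{CDFK}.

\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Temporal Path Cover} (\TPC)\\
\textsf{Input:} A temporal DAG $\cD$.\\
\textsf{Task:} Cover the vertices of $\cD$ with as few temporal paths as possible.
\end{minipage}}\end{center}
\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Temporally Disjoint Path Cover} (\TDPC)\\
\textsf{Input:} A temporal DAG $\cD$.\\
\textsf{Task:} The same, where no two paths may occupy a vertex at the same time.
\end{minipage}}\end{center}

Write $\tpc$ and $\tdpc$ for the two optima, $\tpp$ for the least number of temporal paths that \emph{partition} the vertex set, and $\alpha$ for the largest size of a temporal antichain. Then
\[\alpha\le\tpc\le\tdpc\le\tpp .\]
Our upper bounds are on $\tpp$ and our lower bounds on $\tpc$, so they apply to all three quantities. Logarithms are binary, except for $\ln$.

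The \emph{diamond depth} $\beta(D)$ of a DAG $D$ is the largest $b$ for which there are vertices $v_0,\dots,v_b$ with at least two directed paths from $v_{i-1}$ to $v_i$ for each $i\ge1$. It does not depend on the labels and can be computed in polynomial time. We first observe that large diamond depth always allows a bad labelling (see Figure~\ref{fig:chain}).

\begin{restatable}{theorem}{thmobstruction}\label{thm:obstruction}
Every DAG $D$ has a subdigraph that can be labelled so that $\alpha\le2$ and $\tpc\ge\beta(D)/2$.
\end{restatable}

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,vx/.style={circle,draw,inner sep=2pt}]
\foreach \i in {0,...,4} \node[vx] (h\i) at (2.2*\i,0) {};
\foreach \i/\j/\l in {1/0/2,2/1/3,3/2/4,4/3/5} {
  \node[vx,fill=black] (t\i) at (2.2*\i-1.1,1.1) {};
  \draw[->] (h\j) -- node[below] {$\l$} (h\i);
  \draw[->] (h\j) -- node[above left] {$6$} (t\i);
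  \draw[->] (t\i) -- node[above right] {$1$} (h\i);
}
\end{tikzpicture}
\caption{The triangle chain $T_4$, of diamond depth $4$. Any two vertices lie on a common temporal path, but no temporal path contains three black vertices.}
\label{fig:chain}
\end{figure}

Our main theorems say that there is no other obstruction. The first one holds for all temporal DAGs.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Every temporal DAG satisfies
\[\tpp\le(\beta+1)\,\alpha\,(\lfloor\log\alpha\rfloor+1),\]
and a partition within this bound can be found in polynomial time. Conversely, there is a constant $c>0$ such that, for all integers $b\ge0$ and $a\ge1$, some temporal DAG has $\beta\le b$, $\alpha\le a$ and $\tpc\ge c\,(b+1)\,a\,(\log a+1)$.
\end{restatable}

The second one removes the logarithm whenever a minor is excluded. Note that every graph on $k$ vertices is a minor of $K_{k,k}$.

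\begin{restatable}{theorem}{thmminor}\label{thm:minor}
Let $k\ge2$ and $c_k=2\lceil\log k\rceil\binom{2k}{k}$. Every temporal DAG with no $K_{k,k}$ minor satisfies $\tpp\le c_k(\beta+1)\alpha$. In particular, $\tpp\le80(\beta+1)\alpha$ for planar temporal DAGs. Every temporal DAG of treewidth at most $w$ satisfies $\tpp\le2(w+1)(\beta+1)\alpha$. For fixed $k$ or $w$, such partitions can be found in polynomial time.
\end{restatable}

Both proofs go through a static decomposition. Call a vertex set \emph{convex} if no directed path leaves it and comes back. We partition the DAG into few convex sets, each inducing a forest of out-trees and in-trees. On such a set the temporal Dilworth equality holds for every labelling. For minor-free DAGs, we find the partition by repeatedly splitting the DAG into a set closed under out-neighbours and its complement. After a bounded number of rounds, a piece that still branches deeply yields a $K_{k,k}$ minor.

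Theorems~\ref{thm:obstruction} and~\ref{thm:minor} determine the worst case of each individual planar (or minor-free) DAG $D$ up to a constant factor: the maximum of $\tpc/\alpha$ over all labellings of subdigraphs of $D$ is $\Theta(\beta(D)+1)$. Together with Theorem~\ref{thm:general}, they immediately give our answer to (a).

\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of DAGs closed under taking subdigraphs. For the temporal DAGs whose underlying digraph is in $\mathcal C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tpc$ is bounded by some function of $\alpha$;
\item[(ii)] $\tpp=O(\alpha\log2\alpha)$;
\item[(iii)] $\mathcal C$ has bounded diamond depth.
\end{enumerate}
If the members of $\mathcal C$ exclude a fixed minor, these are also equivalent to $\tpp=O(\alpha)$.
\end{corollary}

We turn to (b). Exact algorithms are out of reach even for $\beta=0$, since the planar NP-hard instances of~\cite{CDFK} contain no diamond. However, our decomposition yields approximation algorithms. For \TPC{}, linear programming improves exponentially on the ratio that antichains can certify.

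\begin{restatable}{theorem}{thmapprox}\label{thm:approx}
There are deterministic polynomial-time algorithms that approximate \TPC{} and \TDPC{} within the following ratios, respectively:
\begin{enumerate}
\item[(a)] $O(\log(\beta+2)+\log\log(\alpha+2))$ and $O((\beta+1)\log2\alpha)$, on all temporal DAGs;
\item[(b)] $O(\log(\beta+2))$ and $O(\beta+1)$, on temporal DAGs excluding a fixed minor.
\end{enumerate}
\end{restatable}

The dependence on $\beta$ is essentially optimal for both problems. The \emph{triangle chain} $T_b$ consists of a directed path $h_0\cdots h_b$, its \emph{spine}, and of \emph{tips} $t_1,\dots,t_b$ with arcs $h_{i-1}t_i$ and $t_ih_i$. It is outerplanar, has pathwidth $2$, and has $n=2b+1$ vertices and diamond depth $b$.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
On temporal DAGs whose underlying digraph is a triangle chain with $n$ vertices, it is NP-hard to approximate \TPC{} within $c\log n$, for some constant $c>0$. It is also NP-hard to approximate \TDPC{} on them within $n^{1-\varepsilon}$, for every $\varepsilon>0$.
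\end{restatable}

So the two problems are exponentially far apart in approximability. Nevertheless, on minor-closed classes they have the same frontier, and it is the frontier of Dilworth's theorem.

\begin{restatable}{corollary}{cordichotomy}\label{cor:dichotomy}
Let $\mathcal G$ be a minor-closed class of graphs, and consider all temporal DAGs whose underlying undirected graph is in $\mathcal G$.
\begin{enumerate}
\item[(a)] If $\mathcal G$ omits some triangle chain, then $\tpp=O(\alpha)$, and both \TPC{} and \TDPC{} have constant-factor approximation algorithms.
\item[(b)] Otherwise $\tpc$ is not bounded by any function of $\alpha$, and the hardness results of Theorem~\ref{thm:hard} hold.
\end{enumerate}
\end{restatable}

Table~\ref{tab:results} collects these results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
underlying DAG & worst $\tpc/\alpha$ & approximating \TPC & approximating \TDPC\\\hline\hline
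arbitrary & $\Theta((\beta+1)\log2\alpha)$ & $O(\log(\beta+2)+\log\log(\alpha+2))$ & $O((\beta+1)\log2\alpha)$\\\hline
no fixed minor & $\Theta(\beta+1)$ & $O(\log(\beta+2))$ & $O(\beta+1)$\\\hline
triangle chain & $\Theta(\beta)$ & $c\log\beta$ is NP-hard & $\beta^{1-\varepsilon}$ is NP-hard\\\hline
\end{tabular}
\caption{Our bounds, in terms of the diamond depth $\beta$ and the largest temporal antichain $\alpha$.}
\label{tab:results}
\end{table}

\noindent\textbf{Further related work.} Temporal disjointness is due to Klobas et al.~\cite{KMMNZ}. Cioni et al.~\cite{CKNPPV} showed that $\tpc$ can be computed in polynomial time under the promise $\tpc=\alpha$, and that \TPC{} is W[1]-hard for treewidth plus number of time-steps. They also proved both problems NP-hard for constant vertex cover number, and Par~\cite{Par} lowered this constant to two. These papers concern exact solutions. Since $\beta$ is at most twice the feedback vertex number, Theorem~\ref{thm:approx} gives constant ratios whenever the feedback vertex number or the vertex cover number is bounded.

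Several of our tools are borrowed. Lemma~\ref{lem:forest} is the greedy argument of~\cite{CDFK} for rooted trees. Pach and Tomon~\cite{PT} proved that the cover graphs of uniquely generated posets, which are the DAGs with $\beta=0$, have at most logarithmic chromatic number. Lemma~\ref{lem:strahler} adapts their doubling argument, and our tightness proof uses their random construction. The layering in Section~\ref{sec:minor} was used by Thorup~\cite{Tho} for planar reachability, and by Streib and Trotter~\cite{ST} for poset dimension, where it is now called \emph{unfolding}. Iterating a layering until a $K_{k,k}$ minor appears goes back to Klein, Plotkin and Rao~\cite{KPR}. Our rounding is in the spirit of oversampling for $\varepsilon$-nets~\cite{AES} and of $\varepsilon$-Mnets~\cite{MR}. Finally, chains of triangles also mark the limit of polynomial kernels for \textsc{Vertex Cover}, by the work of Bougeret, Jansen and Sau~\cite{BJS} on bridge-depth.

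\medskip\noindent\textbf{Structure of the paper.} After the preliminaries, Section~\ref{sec:diamonds} gives the obstruction (Theorem~\ref{thm:obstruction}). Section~\ref{sec:general} treats general temporal DAGs (Theorem~\ref{thm:general}) and Section~\ref{sec:minor} those excluding a minor (Theorem~\ref{thm:minor}). The algorithms (Theorem~\ref{thm:approx}) are in Section~\ref{sec:approx}, and the hardness results and the dichotomy in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}

Digraphs are finite and have no parallel arcs. Connectivity, components, minors and treewidth refer to the underlying undirected graph.

A temporal DAG $\cD=(D,\lambda)$ consists of a DAG $D$ and a nonempty finite set $\lambda(e)$ of positive integers for each arc $e$. A temporal path is a directed path with one label chosen for each arc, such that the chosen labels strictly increase. Single vertices are temporal paths. We call a directed path \emph{temporal} if such a choice exists, which can be tested greedily. A temporal path occupies a vertex from its arrival to its departure. Conventions for this differ slightly between~\cite{CDFK} and~\cite{CKNPPV}, and our proofs work for either. We use only that paths that are vertex-disjoint, or run in separate periods of time, are temporally disjoint, and that two paths leaving a vertex at the same time-step are not.

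In a DAG $D$, write $u\le v$ if there is a directed path from $u$ to $v$, possibly of length zero. For a vertex or set $X$, let $\up X$ be the set of vertices reachable from $X$, and $\down X$ the set of vertices that reach $X$. A set $X$ is an \emph{up-set} if $\up X=X$, and a \emph{down-set} if $\down X=X$. It is \emph{convex} if it contains every directed path that has both ends in $X$. Up-sets and down-sets are convex. If $X$ is convex, then the order of $D[X]$ is the restriction of that of $D$, and convex sets of $D[X]$ are convex in $D$.

A \emph{diamond} from $u$ to $w$ is a pair of distinct, internally disjoint directed paths from $u$ to $w$. Two distinct directed paths with the same ends contain a diamond. Therefore $\beta(D)$ is the largest $b$ for which there are diamonds from $u_i$ to $w_i$ with
\begin{equation}\label{eq:chain}
u_1<w_1\le u_2<w_2\le\dots\le u_b<w_b .
\end{equation}

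A \emph{multitree} is a DAG with at most one directed path between any two vertices, that is, with $\beta=0$. An \emph{out-tree} is a rooted tree with all arcs directed away from the root, and an \emph{in-tree} is its reverse.

\begin{observation}\label{obs:multi}
Let $v$ be a vertex of a multitree. Then $\up v$ induces an out-tree and $\down v$ induces an in-tree. The in-neighbours of $v$ are pairwise incomparable. If $a,a'\le v$ are incomparable, then $\down a\cap\down a'=\emptyset$.
\end{observation}

Indeed, a failure of any of these statements gives two directed paths with the same ends.

\begin{definition}
A \emph{rooted forest} is a DAG each of whose components is an out-tree or an in-tree. We write $\varphi(D)$ for the least number of convex sets inducing rooted forests that partition $V(D)$.
\end{definition}

\begin{observation}\label{obs:phi}
If convex sets $X_1,\dots,X_m$ partition $V(D)$, then $\varphi(D)\le\sum_i\varphi(D[X_i])$. Moreover, $\varphi(D)$ is the maximum of $\varphi$ over the components of $D$.
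\end{observation}

\section{Chains of diamonds}\label{sec:diamonds}

Most of our labellings come from one construction. Let $D$ be a DAG with a topological numbering $\pi:V(D)\to\{1,\dots,n\}$. A \emph{schedule} is a sequence $H_1,\dots,H_m$ of subdigraphs that together contain all arcs. It defines the labelling
\[\lambda(uv)=\{(j-1)n+\pi(u): uv\in A(H_j)\}.\]
We say that the label $(j-1)n+\pi(u)$ lies in \emph{window} $j$, or in the window of $H_j$. Since $\pi$ increases along directed paths, we have the following.

\begin{observation}\label{obs:schedule}
A directed path with a label chosen for each arc is a temporal path if and only if the windows of the labels never decrease along it.
\end{observation}

\thmobstruction*

\begin{proof}
Assume $b=\beta(D)\ge1$ and take diamonds as in~\eqref{eq:chain}. One of the two paths of the $i$-th diamond has at least two arcs; call it $Q_i$. Let $S$ be a directed path from $u_1$ to $w_b$ containing the other path of every diamond. By acyclicity, the interiors of the $Q_i$ are disjoint from each other and from $S$.

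We label $S\cup Q_1\cup\dots\cup Q_b$ by the schedule $H_1,H_2,H_3$. Here $H_1$ consists of the $Q_i$ without their first arcs, $H_2=S$, and $H_3$ consists of the $Q_i$ without their last arcs.

The path $S$ is temporal, and so is each $Q_i$. For $i<j$, an interior vertex of $Q_i$ reaches every interior vertex of $Q_j$ by following $H_1$, $H_2$ and $H_3$ in turn. So a temporal antichain has at most one vertex on $S$ and at most one outside $S$.

A temporal path that enters the interior of $Q_i$ does so in window $3$. It cannot leave, because the last arc of $Q_i$ lies only in $H_1$. Hence each temporal path meets at most two of the $b$ interiors.
\end{proof}

\section{Temporal DAGs}\label{sec:general}

\thmgeneral*

\subsection{The case of rooted forests}

We state the argument of~\cite{CDFK} for an arbitrary family of paths, as we will need this generality in Section~\ref{sec:approx}.

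\begin{lemma}\label{lem:forest}
Let $F$ be a rooted forest. Let $\mathcal F$ be a family of directed paths of $F$ that contains all single vertices and is closed under subpaths. There are a set $A$ of vertices, no two of which lie on a common member of $\mathcal F$, and a partition of $V(F)$ into at most $|A|$ members of $\mathcal F$. Both can be found in polynomial time, given a membership test for $\mathcal F$.
\end{lemma}

\begin{proof}
By treating components separately and by symmetry, assume that $F$ is an out-tree. While some vertex is uncovered, take an uncovered vertex $v$ of maximum depth. Put $v$ in $A$, and select the longest member $P_v$ of $\mathcal F$ that ends at $v$.

Suppose that $u,v\in A$ lie on a common member of $\mathcal F$, with $u<v$. Then $v$ was taken before $u$. The path from $u$ to $v$ is in $\mathcal F$, so $P_v$ contains $u$. This is a contradiction, as $u$ was uncovered when it was taken.

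Now sort the selected paths by nondecreasing depth of their first vertex, and delete from each path the vertices of the earlier ones. If an earlier path contains a vertex $y$ of $P_v$, then it contains all vertices of $P_v$ that precede $y$. So what remains of $P_v$ is a subpath or empty.
\end{proof}

\begin{proposition}\label{prop:transfer}
Given a temporal DAG and a partition of its vertices into $p$ convex sets inducing rooted forests, we can find in polynomial time a partition into at most $p\alpha$ temporal paths.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:forest} to each part $X$, with $\mathcal F$ the family of temporal paths inside $X$. By convexity, every temporal path between two vertices of $X$ stays in $X$. So $A$ is a temporal antichain of the whole temporal DAG, and $|A|\le\alpha$.
\end{proof}

\subsection{The case of multitrees}

The \emph{Strahler number}~\cite{Str} of a vertex $v$ of a multitree is defined as follows. Sources have $\st(v)=0$. Otherwise, let $h$ be the largest Strahler number of an in-neighbour of $v$. Then $\st(v)=h+1$ if at least two in-neighbours attain $h$, and $\st(v)=h$ if only one does.

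\begin{lemma}\label{lem:strahler}
Let $M$ be a multitree.
\begin{enumerate}
\item[(a)] The vertices with a given Strahler number form a convex set that induces a rooted forest.
\item[(b)] If $i,j\ge0$ and $\st(v)\ge i+j$, then $\down v$ contains $2^i$ pairwise incomparable vertices with Strahler number at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\st$ never decreases along an arc, so its level sets are convex. Each vertex has at most one in-neighbour in its own level, so each level induces a union of out-trees.

(b) We use induction on $i$, the case $i=0$ being trivial. Take $2^{i-1}$ pairwise incomparable vertices of $\down v$ with Strahler number at least $j+1$. For each such vertex $u$, choose a minimal $y\le u$ with $\st(y)\ge j+1$. Then $y$ has two in-neighbours with Strahler number $j$. By Observation~\ref{obs:multi}, the $2^i$ vertices obtained are distinct and pairwise incomparable.
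\end{proof}

\begin{lemma}\label{lem:levels}
The vertices of a DAG $D$ can be partitioned in polynomial time into at most $\beta(D)+1$ convex sets that induce multitrees.
\end{lemma}

\begin{proof}
Let $d(v)$ be the largest $b$ for which there are $v_0,\dots,v_b=v$ with at least two directed paths from $v_{i-1}$ to $v_i$ for each $i\ge1$. Thus $0\le d(v)\le\beta(D)$. If $u\le v$, then $d(u)\le d(v)$, because the last two paths can be extended from $u$ to $v$. If there are two directed paths from $u$ to $v$, then $d(u)<d(v)$. So the level sets of $d$ are convex and induce multitrees. Path counts and the values $d(v)$ are computed by dynamic programming along a topological order.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:general}}

Let $M$ be one of the multitrees of Lemma~\ref{lem:levels}. Since $M$ is convex, pairwise incomparable vertices of $M$ form a temporal antichain. By Lemma~\ref{lem:strahler}(b), the Strahler numbers in $M$ are at most $\lfloor\log\alpha\rfloor$. Lemma~\ref{lem:strahler}(a) then gives, in polynomial time, a partition witnessing
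\begin{equation}\label{eq:general}
\varphi(D)\le(\beta+1)(\lfloor\log\alpha\rfloor+1).
\end{equation}
The upper bound follows from Proposition~\ref{prop:transfer}.

For the lower bound we need the following fact. It is what Pach and Tomon establish in their proof of~\cite[Theorem~4(ii)]{PT}, for girth $4$, before passing from the independence number to the chromatic number.

\begin{lemma}[Pach and Tomon~\cite{PT}]\label{lem:PT}
There is a constant $C\ge1$ such that, for all sufficiently large $n$, some multitree on $n$ vertices has no set of more than $Cn/\log n$ pairwise nonadjacent vertices.
\end{lemma}

Fix $a$ and $b$. We choose a multitree $G$ with $n=\Omega(a(\log a+1))$ vertices and independence number at most $a$. For large $a$, apply Lemma~\ref{lem:PT} with $n=\lfloor(a\log a)/C\rfloor$. For bounded $a$, take a single vertex.

Let $s=\lfloor b/2\rfloor+1$. Take copies $G_1,\dots,G_s$ of $G$, with label $1$ on all their arcs, and add \emph{hubs} $h_1,\dots,h_{s-1}$. Add the following arcs:
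\begin{itemize}
\item from every vertex of $G_i$ to $h_i$, with label $1$, for $i\le s-1$;
\item from $h_i$ to $h_{i+1}$, with label $i+1$, for $i\le s-2$;
\item from $h_i$ to every vertex of $G_{i+1}$, with label $s$, for $i\le s-1$.
\end{itemize}

Any two vertices that are not in the same copy lie on a common temporal path. So a temporal antichain with at least two vertices is an independent set of one copy, and $\alpha\le a$. Every arc leaving a vertex of a copy has label $1$, so such a vertex can only be an end of a temporal path. Hence $\tpc\ge sn/2\ge(b+1)n/4$.

It remains to bound $\beta$. A diamond cannot have both ends in one copy, since the copies are convex multitrees. It cannot have its ends in two different copies, since both of its paths would pass through the same hub. So every diamond has a hub as an end. A vertex is an end of at most two diamonds in~\eqref{eq:chain}, whence $\beta\le2(s-1)\le b$. \qed

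\section{Temporal DAGs excluding a minor}\label{sec:minor}

\thmminor*

By Lemma~\ref{lem:levels}, it is enough to bound $\varphi$ on multitrees.

\subsection{The case of an excluded minor}

Let $M$ be a connected multitree, and fix a source $r$ of $M$. Put $Z_0=\{r\}$, and for $j\ge1$ put
\[Z_j=\up Z_{j-1}\quad(j\text{ odd}),\qquad Z_j=\down Z_{j-1}\quad(j\text{ even}).\]
Each $Z_j$ is connected. It is an up-set for odd $j$ and a down-set for even $j$. As $M$ is connected, $Z_j=V(M)$ for large $j$. The \emph{layers} are $L_0=Z_0$ and $L_j=Z_j\setminus Z_{j-1}$.

The complement of a down-set is an up-set, and conversely. Hence $L_j$ itself is an up-set for odd $j$ and a down-set for even $j$. In particular, no arc joins two different layers of the same parity.

An \emph{upper child} of $M$ is a component of $M[L_j]$ with $j\ge3$ odd. A \emph{lower child} is a component of $M[L_j]$ with $j\ge2$ even. Children are convex in $M$, and are again connected multitrees. The components of $M[L_0]$ and $M[L_1]$ are out-trees, since they lie in $\up r$. The odd layers together form an up-set and the even layers a down-set, so Observation~\ref{obs:phi} gives
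\begin{equation}\label{eq:children}
\varphi(M)\le\max_{M'\text{ upper child}}\varphi(M')+\max_{M'\text{ lower child}}\varphi(M'),
\end{equation}
where a maximum over no children is taken to be $1$.

The next lemma shows that the recursion can be stopped at bounded depth.

\begin{lemma}\label{lem:key}
Let $k\ge2$ and $h=\lceil\log k\rceil$. Let $M_0$ be a connected multitree with no $K_{k,k}$ minor, and let $M_i$ be a child of $M_{i-1}$ for $i=1,\dots,p$. If $k$ of these are upper children, or $k$ of them are lower children, then $\varphi(M_p)\le2h$.
\end{lemma}

\begin{proof}
Suppose first that $M_i$ is an upper child for all $i$ in a set $I$ of size $k$. By Lemma~\ref{lem:strahler}(a), it suffices to show that all Strahler numbers of $M_p$, computed in $M_p$, are less than $2h$. Assume that some vertex $v$ of $M_p$ has $\st(v)\ge2h$. We will build a $K_{k,k}$ minor. All the $M_i$ are convex in $M_0$, so $\le$ has the same meaning in each of them. In this proof, $\down v$ and the down-sets of other single vertices are taken in $M_0$.

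Apply Lemma~\ref{lem:strahler}(b) twice in $M_p$. We obtain pairwise incomparable vertices $a_1,\dots,a_k\le v$ and, for each $m\in\{1,\dots,k\}$, pairwise incomparable vertices $a_{m,i}\le a_m$ indexed by $i\in I$. By Observation~\ref{obs:multi}, the $k$ sets $\down a_m$ are pairwise disjoint, and so are the $k^2$ sets $\down a_{m,i}$.

\medskip\noindent\textbf{The first side of the minor.} Fix $i\in I$. Consider the sets $Z_j$ and $L_j$ of $M_{i-1}$, and let $j\ge3$ be the odd index with $V(M_i)\subseteq L_j$. For each $m$ we have $a_{m,i}\in L_j$, so there is a directed path from $Z_{j-1}$ to $a_{m,i}$ in $M_{i-1}$. It contains an arc $x_{m,i}y_{m,i}$ with
\[x_{m,i}\in Z_{j-1},\qquad y_{m,i}\in L_j,\qquad y_{m,i}\le a_{m,i}.\]
By the definition of $Z_{j-1}$, there is a directed path $R_{m,i}$ from $x_{m,i}$ to $Z_{j-2}$ inside $Z_{j-1}$. Let
\[A_i=Z_{j-2}\cup\bigcup_{m=1}^kV(R_{m,i}).\]
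This set is connected. It lies in $Z_{j-1}$, and hence in $V(M_{i-1})\setminus V(M_i)$. So the sets $A_i$, $i\in I$, are pairwise disjoint.

\begin{claim}
$A_i\cap\down v\subseteq\{x_{1,i},\dots,x_{k,i}\}$.
\end{claim}

\begin{proof}
The set $Z_{j-2}$ is an up-set of $M_{i-1}$ that does not contain $v$, so it misses $\down v$. Now let $z$ be a vertex of $R_{m,i}$ with $z\le v$. Then $z$ lies on a directed path from $x_{m,i}$ to $v$. There is only one such path. It begins with the arc $x_{m,i}y_{m,i}$, and then stays in the up-set $L_j$ of $M_{i-1}$. As $z\notin L_j$, we have $z=x_{m,i}$.
\end{proof}

\noindent\textbf{The second side of the minor.} For each $m$, let $B_m$ be the union over $i\in I$ of the vertex sets of the directed paths from $y_{m,i}$ to $a_m$. This set is connected and lies in $\down a_m$. So the sets $B_m$ are pairwise disjoint subsets of $\down v$.

Suppose that $B_m$ meets $A_i$. By the claim, some $x_{m',i}$ lies on the path from some $y_{m,i'}$ to $a_m$. Then
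\[y_{m,i'}\le x_{m',i}\le a_{m',i}\qquad\text{and}\qquad y_{m,i'}\le a_{m,i'} .\]
The sets $\down a_{m',i}$ and $\down a_{m,i'}$ therefore intersect, which forces $m'=m$ and $i'=i$. But then $y_{m,i}\le x_{m,i}$, contrary to acyclicity.

Thus the $2k$ connected sets $A_i$ and $B_m$ are pairwise disjoint, and the arc $x_{m,i}y_{m,i}$ joins $A_i$ to $B_m$. This is a $K_{k,k}$ minor, a contradiction.

\medskip
For lower children, reverse all arcs in the argument, and define Strahler numbers through out-neighbours. The argument used only that $Z_{j-2}$ is a connected up-set, that $Z_{j-1}=\down Z_{j-2}$, and that $Z_j=\up Z_{j-1}$. The reversed statements hold for every even $j\ge2$.
\end{proof}

\begin{proposition}\label{prop:minor}
Every multitree $M$ with no $K_{k,k}$ minor satisfies $\varphi(M)\le c_k$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected. Let $M'$ be obtained from $M$ by passing $s$ times to an upper child and $t$ times to a lower child, in any order, where $s,t\le k$. We show by downward induction on $s+t$ that
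\[\varphi(M')\le2\lceil\log k\rceil\binom{2k-s-t}{k-s}.\]
If $s=k$ or $t=k$, this is Lemma~\ref{lem:key}. Otherwise it follows from~\eqref{eq:children} and Pascal's rule. The case $s=t=0$ is the statement.
\end{proof}

\subsection{The case of bounded treewidth}

Here a different argument gives a linear bound.

\begin{proposition}\label{prop:tw}
Every multitree $M$ of treewidth at most $w$ satisfies $\varphi(M)\le2(w+1)$.
\end{proposition}

\begin{proof}
Order the vertices as $y_1,\dots,y_n$ so that, for each $i$, the component $C_i$ of $M[\{y_i,\dots,y_n\}]$ containing $y_i$ has at most $w$ neighbours outside $C_i$. The reverse of a perfect elimination order of a chordal supergraph with clique number at most $w+1$ has this property.

For a vertex $v$, let $i$ be the least index such that $y_i$ is comparable with $v$ or equal to it. Put $v$ in $U_i$ if $y_i\le v$, and in $W_i$ otherwise. If $u\le z\le v$, then every vertex comparable with $z$ is comparable with $u$ or with $v$. It follows that $U_i$ and $W_i$ are convex. They induce rooted forests by Observation~\ref{obs:multi}.

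Say that two of these sets \emph{conflict} if they contain comparable vertices. Suppose that $v\in U_i\cup W_i$ is comparable with $v'\in U_j$, where $j<i$. Consider the directed path between $y_i$ and $v$, and the one between $v$ and $v'$. All their vertices are comparable with $v$, so they avoid $y_1,\dots,y_{i-1}$. Hence $v'\in C_i$. The directed path from $y_j$ to $v'$ therefore contains a neighbour $z$ of $C_i$ outside $C_i$. Since $z\le v'$ and $v'\in U_j$, the index $j$ is the least one with $y_j\le z$. So $z$ determines $j$, and there are at most $w$ possible values of $j$. The same holds for the sets $W_j$, by symmetry.

In the order $U_1,W_1,U_2,W_2,\dots$, each set thus conflicts with at most $2w+1$ earlier ones. Colour the sets greedily with $2w+2$ colours, so that conflicting sets get different colours. The union of the sets of one colour is convex and induces a rooted forest.
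\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:minor}}

Lemma~\ref{lem:levels}, Observation~\ref{obs:phi} and Propositions~\ref{prop:minor} and~\ref{prop:tw} give, respectively,
\begin{equation}\label{eq:minor}
\varphi(D)\le c_k(\beta+1)\qquad\text{and}\qquad\varphi(D)\le2(w+1)(\beta+1).
\end{equation}
The proofs are constructive. The recursion on children has depth less than $2k$ and works on disjoint vertex sets at each depth. For fixed $w$, the vertex order is obtained from a tree decomposition~\cite{Bod}. We conclude by Proposition~\ref{prop:transfer}. Planar graphs have no $K_{3,3}$ minor, and $c_3=80$. \qed

\section{Approximation algorithms}\label{sec:approx}

\thmapprox*

For \TDPC{}, we output the partitions of Theorems~\ref{thm:general} and~\ref{thm:minor} and use $\alpha\le\tdpc$. For \TPC{}, the theorem follows from~\eqref{eq:general}, \eqref{eq:minor} and the next proposition.

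\begin{proposition}\label{prop:round}
Given a temporal DAG and a partition of its vertices into $p$ convex sets inducing rooted forests, we can find in polynomial time a temporal path cover of size at most $(3+2\ln p)\tpc$.
\end{proposition}

\begin{proof}
Consider the linear program that gives weights $\mu_P\ge0$ to the temporal paths, requires the paths through each vertex to have total weight at least $1$, and minimizes $\tau=\sum_P\mu_P$. Its optimum satisfies $1\le\tau\le\tpc$.

To solve it, build an auxiliary DAG with a node $(v,t)$ for each vertex $v$ and each $t$ that is a label or $0$. Add an arc from $(u,t)$ to $(v,t')$ whenever $t<t'$ and $t'\in\lambda(uv)$. Temporal paths correspond to directed paths starting at a node $(u,0)$. Since $D$ is acyclic, such a path visits at most one node $(v,\cdot)$ for each $v$. So our program is equivalent to one of polynomial size: minimize the value of a flow that starts at the nodes $(u,0)$, may end anywhere, and puts a total of at least one unit on the nodes $(v,\cdot)$ for each $v$. Flow decomposition gives an optimal $\mu$ with polynomial support.

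Call a directed path \emph{heavy} if the temporal paths containing it have total weight at least $1/2$. Heavy paths are temporal and are closed under subpaths, and single vertices are heavy.

\begin{claim}
Each part $X$ can be partitioned in polynomial time into at most $2\tau$ heavy paths.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:forest} to the heavy paths inside $X$. We must show that $|A|\le2\tau$. Root each component of $D[X]$ as an out-tree or an in-tree. For $v\in A$, let $v'$ be the nearest other vertex of $A$ on the tree path from $v$ to the root, if there is one. Charge to $v$ all temporal paths that contain $v$ but not $v'$. If $v'$ does not exist, charge all temporal paths containing $v$.

By convexity, a temporal path containing $v$ and $v'$ contains the tree path between them, which is not heavy. So the weight charged to $v$ is at least $1/2$. By convexity again, a temporal path that meets $X$ does so in one directed path of one component. It can be charged only to its vertex of $A$ nearest to the root. Hence $|A|/2\le\tau$.
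\end{proof}

We now have a family $\mathcal H$ of at most $2p\tau$ heavy paths covering all vertices. For every $\mathcal H'\subseteq\mathcal H$,
\[\sum_P\mu_P\,\bigl|\{Q\in\mathcal H':Q\subseteq P\}\bigr|\ge|\mathcal H'|/2 ,\]
so some path in the support of $\mu$ contains at least a $1/(2\tau)$ fraction of $\mathcal H'$. Repeatedly select such a path for the remaining members of $\mathcal H$, and discard the members that it contains. After $\lceil2\tau\ln p\rceil$ rounds, at most $2p\tau e^{-\ln p}=2\tau$ members remain. We add them to the selected paths. The resulting cover has at most $2\tau\ln p+1+2\tau\le(3+2\ln p)\tau$ paths.
\end{proof}

\section{\TPC{} and \TDPC{} on triangle chains}\label{sec:hard}

\thmhard*

Both reductions use schedules. A temporal path can move to a later window but never to an earlier one. So, if an instance is repeated often enough along the chain, there is a copy in which no path changes window. We say that a path \emph{changes window inside} a set of consecutive triangles if two consecutive arcs of the path lie in these triangles and use different windows.

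\begin{proof}[Proof for \TPC]
We reduce from \textsc{Set Cover}. For some $c'>0$, it is NP-hard to approximate within $c'\log N$, where $N$ is the size of the instance~\cite{RS,DS}. Let $S_1,\dots,S_m$ be sets whose union has $q$ elements.

Take a triangle chain made of $m^2$ consecutive \emph{blocks}. Each block has $q$ triangles, one for each element. Let $H_j$ consist of the spine and of the two arcs at every tip whose element is in $S_j$. We use the schedule $H_1,\dots,H_m$.

Each $H_j$ contains a temporal path through the whole spine and all the tips of elements of $S_j$. So a set cover gives a temporal path cover of the same size.

Conversely, take a cover by $\ell$ temporal paths, where we may assume that each path has an arc. If $\ell\ge m$, take all the sets. Otherwise, by Observation~\ref{obs:schedule}, there are at most $\ell(m-1)<m^2$ changes of window in total. So there is a block inside which no path changes window. Each path uses at most one window $j$ on this block, and then covers there only tips of elements of $S_j$. These at most $\ell$ sets form a set cover.

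The reduction preserves approximation ratios, and $n=2qm^2+1$ is polynomial in $N$.
\end{proof}

\begin{proof}[Proof for \TDPC]
We reduce from \textsc{Sat}. Take a formula with variables $\xi_1,\dots,\xi_k$ and $q$ nonempty clauses. Put $N=2(k+1)q+3$ and $R=N^{\lceil3/\varepsilon\rceil}$.

The triangle chain consists of $R$ consecutive \emph{stages}. A stage is one triangle, its \emph{gate}, followed by $k+1$ blocks. Each block has $q$ triangles, one for each clause. Thus $R\le n\le RN$. Let $g_r$ be the first vertex of stage $r$. For each variable $\xi_i$ and stage $r$, we define three subdigraphs:
\begin{itemize}
\item $G_{i,r}$ is the gate of stage $r$;
\item $H^+_{i,r}$ is the spine of the blocks of stage $r$, with the arcs at those of their tips whose clause contains $\xi_i$;
\item $H^-_{i,r}$ is defined in the same way for $\neg\xi_i$.
\end{itemize}
The schedule lists the triples $G_{i,r},H^+_{i,r},H^-_{i,r}$ in lexicographic order of $(i,r)$. The windows with first index $i$ form \emph{group} $i$.

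($\Rightarrow$) Suppose that the formula has a satisfying assignment. For each $i$, traverse the whole chain in group $i$, visiting every available tip. In stage $r$, use $G_{i,r}$, and then $H^+_{i,r}$ or $H^-_{i,r}$ according to the value of $\xi_i$. These $k$ paths run in separate periods of time and cover all vertices. So $\tdpc\le k$.

($\Leftarrow$) Suppose that there is a temporally disjoint cover with fewer than $R/k$ paths. A path \emph{spoils} stage $r$ if it starts at a vertex of this stage other than $g_r$, or uses two different groups on the arcs of this stage. A path changes group at most $k-1$ times, so it spoils at most $k$ stages. Hence some stage $r$ is not spoiled by any path.

Consider the paths that cover a tip of stage $r$. Each of them leaves $g_r$ in the window of some $G_{i,r}$, and stays in group $i$ within the stage. Both arcs leaving $g_r$ have the same label in that window. By temporal disjointness, there is at most one such path for each $i$.

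After the gate, this path changes window at most once within the stage, from $H^+_{i,r}$ to $H^-_{i,r}$. So one of the $k+1$ blocks has no change of window inside it. Set $\xi_i$ to true if the path of group $i$ exists and uses $H^+_{i,r}$ on this block, and to false otherwise. Every tip of the block is entered by one of these paths, so every clause is satisfied.

It is therefore NP-hard to distinguish $\tdpc\le k$ from $\tdpc\ge R/k$. Since $n^\varepsilon\ge R^\varepsilon\ge N^3$, the ratio is $R/k^2>n/N^3\ge n^{1-\varepsilon}$.
\end{proof}

We can now classify the minor-closed classes.

\cordichotomy*

\begin{proof}
Suppose that the undirected graph of $T_b$ is not in $\mathcal G$. The subdigraph $S\cup Q_1\cup\dots\cup Q_b$ from the proof of Theorem~\ref{thm:obstruction} contracts to this graph, so our DAGs have $\beta<b$. They also have no $K_{2b+1,2b+1}$ minor, since $T_b$ has $2b+1$ vertices. Theorems~\ref{thm:minor} and~\ref{thm:approx} give (a). If $\mathcal G$ contains every triangle chain, then Theorems~\ref{thm:obstruction} and~\ref{thm:hard} give (b).
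\end{proof}

\section{Conclusion}\label{sec:conclusion}

Dilworth's theorem has an approximate temporal version on a subgraph-closed class of DAGs exactly when the class has no long chains of diamonds. The loss is then at most a factor $O(\log2\alpha)$, which cannot be avoided in general, and it is a constant when a minor is excluded. On minor-closed classes, the same condition decides whether \TPC{} and \TDPC{} have constant-factor approximations, unless $\mathrm P=\mathrm{NP}$.

The upper bounds of Theorems~\ref{thm:general} and~\ref{thm:minor} use only one property of temporal paths, namely that they are closed under subpaths. They therefore hold as well for non-strict paths, for paths with bounded waiting times, and for paths of bounded length, with antichains defined accordingly.

Three quantitative questions remain open. Our constant $c_k$ is exponential in $k$; can it be made polynomial, as it is for treewidth? Is the term $\log\log(\alpha+2)$ in Theorem~\ref{thm:approx} needed, or does \TPC{} have a constant-factor approximation on all temporal multitrees? Finally, our hardness results need $\beta$ to grow with $n$. Does \TPC{} have a polynomial-time approximation scheme on planar temporal DAGs of bounded diamond depth?

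\end{document}
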